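\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\vb}[1]{\boldsymbol{#1}}

\title{A Short Proof for Small Maximal Independent Sets in Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cS$ be an antichain on $n$ atoms in which each atom lies in exactly $d_i$ blocks of size $i$, for $2\le i\le r$. Put $D=\max_i d_i^{1/(i-1)}$, and let $\rho>0$ solve $\sum_i d_i\rho^{i-1}=\log D$. Schillewaert and Verstra\"ete proved that if $\cS$ is $\delta$-sparse, then it has a maximal independent set of size $(1+O((\log D)^{-\epsilon}))\rho n$, for some small $\epsilon=\epsilon(\delta,r)>0$. We give a short, self-contained proof, which also reduces the relative error to $O(\log\log D/\log D)$. The proof runs one random greedy process in continuous time and estimates expectations. It needs no nibble, no local lemma and no polynomial concentration theorem.
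\end{abstract}

\section{Introduction}

A maximal independent set must avoid every forbidden configuration and also leave no room for another element. Complete arcs, maximal partial ovoids and maximal Sidon sets are examples. A random greedy construction meets the first requirement automatically. To bound the size of its output from above, however, one has to follow it almost to the end, and this is usually hard. Schillewaert and Verstra\"ete~\cite{SV} recently proved a general theorem on the size of such sets, with applications to all three examples. The purpose of this paper is to give a simpler proof of their theorem.

\textbf{Set systems.} We keep the terminology of~\cite{SV}. A \emph{set system} $\cS$ is a family of subsets, called \emph{blocks}, of a set $X$ of $n$ \emph{atoms}. A set of atoms is \emph{independent} if it contains no block, and \emph{maximal} if no larger set containing it is independent. For $A\subseteq X$, let $d_i(A)$ count the blocks of size $i$ that contain $A$. For distinct atoms $x,y$, let $d_i(x,y)$ count the $(i-1)$-sets $B$ for which $B\cup\{x\}$ and $B\cup\{y\}$ are both blocks of size $i$.

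For uncrowded systems with blocks of size $r+1$ and degree $d$, independent sets of order $n((\log d)/d)^{1/r}$ go back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS}. Bennett and Bohman~\cite{BB} showed that the random greedy algorithm reaches this order under codegree conditions, when $d$ is at least a fixed power of $n$. Short proofs with leading constant $r^{-1/r}$ are now available for uncrowded systems~\cite{DLMVY,YZ}. These results are all lower bounds. Small \emph{maximal} independent sets were found by Kim and Vu~\cite{KV} for arcs in projective planes, and by Harutyunyan, Horn and Verstra\"ete~\cite{HHV} for regular graphs of girth five. The following is~\cite[Theorem~1.1]{SV} with a smaller error term.

\begin{theorem}\label{thm:uniform}
For $\delta>0$ and an integer $r\ge1$ there is $K=K(\delta,r)$ with the following property. Suppose every block of $\cS$ has size $r+1$ and every atom lies in exactly $d\ge2$ blocks. Suppose also that $d_{r+1}(A)\le d^{(r+1-|A|-\delta)/r}$ whenever $2\le|A|\le r$, and $d_{r+1}(x,y)\le d^{1-\delta/r}$ whenever $x\ne y$. Then some maximal independent set $I$ satisfies
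\[
 \Bigl||I|-n\Bigl(\frac{\log d}{rd}\Bigr)^{\frac1r}\Bigr|
 \le K\,\frac{\log(2+\log d)}{\log d}\cdot n\Bigl(\frac{\log d}{rd}\Bigr)^{\frac1r}.
\]
\end{theorem}

\textbf{Non-uniform set systems.} Let $\vb d=(d_2,\dots,d_r)$ be a vector of non-negative integers. We call $\cS$ an \emph{$(n,\vb d)$-antichain} if its blocks have size at most $r$, no block contains another, and $d_i(\{x\})=d_i$ for all $x\in X$ and $2\le i\le r$. Put
\[
 D=\max_{2\le i\le r}d_i^{\frac1{i-1}}\qquad\text{and}\qquad f(t)=\sum_{i=2}^r d_it^{i-1}.
\]
For $D>1$, let $\rho$ be the positive solution of $f(\rho)=\log D$.

\begin{definition}\label{def:sparse}
An $(n,\vb d)$-antichain with $D>1$ is \emph{$\delta$-sparse} if, for $2\le i\le r$,
\begin{enumerate}
\item $d_i(A)\le D^{i-|A|-\delta}$ whenever $2\le|A|<i$, and
\item $d_i(x,y)\le D^{i-1-\delta}$ whenever $x\ne y$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
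For $\delta>0$ and an integer $r\ge2$ there is $K=K(\delta,r)$ such that every $\delta$-sparse $(n,\vb d)$-antichain with $D>1$ has a maximal independent set $I$ with
\[
 \bigl||I|-\rho n\bigr|\le K\,\frac{\log(2+\log D)}{\log D}\cdot\rho n.
\]
\end{theorem}

The main theorem of~\cite{SV}, Theorem~1.3 there, is this statement with relative error $K(\log D)^{-\epsilon}$ for some $\epsilon=\epsilon(\delta,r)>0$. Since $D>1$ forces $D\ge2^{1/(r-1)}$, Theorem~\ref{thm:main} gives it for every fixed $\epsilon<1$. Theorem~\ref{thm:uniform} is the case of a single block size $r+1$, where $D=d^{1/r}$.

\textbf{Method.} The proof in~\cite{SV} is a nibble with two stages in each round. It uses polynomial concentration, read-$k$ inequalities and the local lemma to maintain the degrees, codegrees and common links of every size in the residual system. Our process looks only at residual blocks of size two, and nothing has to hold at all atoms simultaneously. We design it so that any small set of available atoms loses a member at least as fast as in an independent model, \emph{in every state}. This gives a product upper bound on probabilities (Lemma~\ref{lem:product}), from which all the upper tails follow by counting. One lower tail remains, and it comes from a single drift computation (Lemma~\ref{lem:lower}).

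Several ingredients are borrowed. Discarding atoms to equalize survival is standard in the semi-random method~\cite{AKS,SV}. Raising the selection rate of survivors to compensate for losses goes back to Johansson; see~\cite[Chapter~13]{MR} and~\cite{DLMVY}. The protected process of Section~\ref{sec:tools} is a continuous-time form of a device of Martinsson and Steiner~\cite{MS}, which Yu and Zhang~\cite{YZ} adapted to hypergraphs. The random set $R$ of Section~\ref{sec:upper} is modelled on the ``focus'' of~\cite{SV}, although here it appears only in the analysis. Lemma~\ref{lem:count} parallels a count of pairs of blocks in~\cite{SV}, and the lower bound on $n$ and the final greedy extension also come from there. The greedy argument in Lemma~\ref{lem:crowded} is a familiar way to bound upper tails (see~\cite{JR} and~\cite[Section~3]{SV}), and the exponential estimate in Lemma~\ref{lem:lower} is the one behind Freedman's inequality~\cite{Freedman}. No result of these papers is assumed.

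\textbf{Organization.} Section~\ref{sec:process} defines the process and reduces Theorem~\ref{thm:main} to two estimates. Section~\ref{sec:tools} proves the product bound. Sections~\ref{sec:upper} and~\ref{sec:lower} bound degrees from above and below, and Section~\ref{sec:complete} proves the two estimates.

\section{The random process}\label{sec:process}

Fix a $\delta$-sparse $(n,\vb d)$-antichain $\cS$. Decreasing $\delta$ preserves sparseness, so we assume $\delta\le1$. Every atom lies in a block of size at least two, so the antichain has no smaller blocks. The letter $c$ denotes an arbitrary fixed constant with $c\ge1$; in the end we use finitely many values of $c$, depending only on $\delta$ and $r$. Implied constants may depend on $\delta,r,c$, and $D$ is assumed large in terms of these. All estimates are uniform in the time $t$.

\subsection{Parameters of the process}

Put $\ell=\log D$. As $d_i\le D^{i-1}$, with equality for some $i$, we have $f(1/D)\le\ell\le f(\ell/D)$ and hence $1\le\rho D\le\ell$. Define the final time $T$ and the unit of rate $L$ by
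\[
 Te^{f(T)}=\frac{\ell}{\log\ell}\qquad\text{and}\qquad L=\frac{\ell}{T}.
\]
The function $f$ is convex with $f(0)=0$. So $te^{f(t)}$ is at most $\rho D/\ell\le1$ at $t=(1-(\log\ell)/\ell)\rho$, and at least $\rho D\ell\ge\ell$ at $t=(1+(\log\ell)/\ell)\rho$. Therefore
\begin{equation}\label{eq:T}
 |T-\rho|\le\frac{\log\ell}{\ell}\,\rho,\qquad
 \frac1{2D}\le T\le\frac{2\ell}{D},\qquad
 \frac D2\le L\le2\ell D,
\end{equation}
and $f(T)=(1+o(1))\ell$. For $0\le t\le T$ it follows that
\begin{equation}\label{eq:f}
 f'(t)\le\frac{(r-1)f(T)}{T}\le rL,\qquad
 f(T)-f(t)\ge\Bigl(1-\frac tT\Bigr)f(T)\ge\frac{L(T-t)}2.
\end{equation}

Let $\gamma=\delta/(20r)$. We define an error function $\eta$ and a selection rate $w$ on $[0,T]$ by
\[
 \eta(t)=\Bigl(\frac{e^{-L(T-t)/2}}{\log\ell}\Bigr)^{\gamma},\qquad
 F(t)=f(t)+\int_0^tL\eta(s)\,ds,\qquad w(t)=e^{F(t)}.
\]
We usually omit the argument $t$. The function $\eta$ is increasing, $\eta'=\gamma L\eta/2$, and
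\begin{equation}\label{eq:eta}
 D^{-\gamma}\le\eta=o(1),\qquad
 \int_0^tL\eta^c=O(\eta(t)^c),\qquad
 L(T-t)\le\frac2\gamma\log\frac1\eta.
\end{equation}
In particular $F=f+o(1)$. Since $e^{f(T)}=L/\log\ell$, \eqref{eq:f} gives $w\le2L\eta^{1/\gamma}$. Thus
\begin{equation}\label{eq:w}
 w\le L\eta^6\qquad\text{and}\qquad F'=f'+L\eta=O(L).
\end{equation}

\subsection{Definition of the process}

A \emph{state} is a pair $(I,V)$ of disjoint sets of atoms, those \emph{selected} and those still \emph{available}. For $x\notin I$, let
\[
 N(x)=\{z\in V\setminus\{x\}: S\setminus I=\{x,z\}\text{ for some }S\in\cS\},\qquad N[x]=N(x)\cup\{x\}.
\]

\begin{definition}\label{def:good}
An atom $y\in V$ is \emph{good} at time $t$ if
\begin{enumerate}
\item $w|N[y]|\le F'$, and
\item $w|N[x]\cap N[y]|\le L\eta^4$ for every atom $x\notin I\cup\{y\}$.
\end{enumerate}
\end{definition}

The process is the Markov chain $(I_t,V_t)_{0\le t\le T}$ that starts at $(\varnothing,X)$ and has two transitions for each $y\in V$.
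\begin{enumerate}
\item \textbf{Selection.} At rate $w$, add $y$ to $I$ and remove $N[y]$ from $V$.
\item \textbf{Discard.} Remove $y$ from $V$, at rate $F'-w|N[y]|$ if $y$ is good, and at rate $F'$ otherwise.
\end{enumerate}
Call an atom $v$ \emph{free} if $v\notin I$ and $I\cup\{v\}$ is independent. A free atom $v$ stops being free exactly when an atom of $N[v]$ is selected. Hence every available atom is free, and $I$ stays independent. A discarded atom may remain free.

For $x,y\in V$ we have $x\in N[y]$ if and only if $y\in N[x]$. So an atom $y$ leaves $V$ at total rate $F'+\xi(y)$, where the \emph{excess} is
\[
 \xi(y)=\begin{cases}0&\text{if $y$ is good},\\ w|N[y]|&\text{otherwise}.\end{cases}
\]
Each atom lies in $O(D^{r-1})$ blocks and $w\le L\le D^2$, so we always have
\begin{equation}\label{eq:crude}
 F'+\xi(y)\le D^{r+2}.
\end{equation}

The intended picture is that an atom lies in $V_t$ with probability about $1/w$, and therefore in $I_t$ with probability about $t$. Then $w|N(v)|$ should be close to $f'(t)$, and $v$ should be free with probability about $e^{-f(t)}$.

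\subsection{Performance of the process}

\begin{theorem}\label{thm:process}
The process has the following properties.
\begin{enumerate}
\item Each atom is free at time $T$ with probability $O(T(\log\ell)/\ell)$.
\item $\EE\bigl||I_T|-Tn\bigr|=O(Tn/\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Extend $I_T$ to a maximal independent set $I^*$. Every added atom is free at time $T$, so Theorem~\ref{thm:process} and \eqref{eq:T} give $\EE\bigl||I^*|-\rho n\bigr|=O(\rho n(\log\ell)/\ell)$. Some outcome does at least as well as this expectation, which proves the theorem for $D\ge D_0(\delta,r)$. Only finitely many vectors $\vb d$ have $1<D<D_0$, and for these any maximal independent set will do once $K$ is large enough.
\end{proof}

\section{Probabilistic tools}\label{sec:tools}

Our chains have finitely many states and bounded rates. Let $\Phi$ be a function of the state and the time that is Lipschitz in time. Its \emph{drift} is
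\[
 \cD\Phi=\partial_t\Phi+\sum q\cdot(\text{change in }\Phi),
\]
where the sum is over the transitions from the current state and $q$ is the rate of the transition. Kolmogorov's forward equation states that $\frac{d}{dt}\EE\Phi=\EE\,\cD\Phi$ for almost all $t$.

\subsection{The protected process}

Fix an atom $v$. The \emph{$v$-protected process} has the same transitions and rates as before, except that atoms of $N[v]$ are never selected. We write $\PP_v$ and $\EE_v$ for its law. In this process $v$ is always free, and each $y\in V$ leaves $V$ at rate at most $F'+\xi(y)$.

\begin{lemma}\label{lem:protect}
$\PP(v\text{ is free at time }T)\le\EE_v\exp\bigl(-\int_0^Tw|N(v)|\,dt\bigr)$.
\end{lemma}

\begin{proof}
The trajectories along which $v$ stays free are those of the protected process. The density of a trajectory is the product of the rates of its transitions, times $\exp(-\int_0^TQ\,dt)$, where $Q$ is the total rate out of the current state. The first factor is the same in both processes, while protection lowers $Q$ by $w|N[v]\cap V|\ge w|N(v)|$.
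\end{proof}

\subsection{The product bound}

The next lemma and those of Section~\ref{sec:upper} hold for both processes, and there we write $\PP$ and $\EE$ for either law. For the original process, omit $v$ and $N[v]$ wherever they appear.

\begin{lemma}\label{lem:product}
Let $A,B\subseteq X\setminus\{v\}$ be disjoint, and let $k=|A|+|B|$. Then
\[
 w^{|A|}\,\PP(A\subseteq V_t,\ B\subseteq I_t)\le t^{|B|}\exp\bigl(O(k^2\eta^4)\bigr).
\]
\end{lemma}

\begin{proof}
Consider any state with $A\subseteq V$, and let $A'$ be the set of good atoms in $A$. Selecting an atom of $\bigl(\bigcup_{y\in A'}N[y]\bigr)\setminus N[v]$ removes a member of $A$ from $V$. By inclusion--exclusion and Definition~\ref{def:good}(2), these selections have total rate at least
\[
 \sum_{y\in A'}w|N[y]|-k^2L\eta^4.
\]
Adding the discard rates, we see that $A$ loses a member at rate at least $|A|F'-k^2L\eta^4$.

Since $V$ only shrinks, the event $\{A\subseteq V,\ B\subseteq I\}$ can be entered only by selecting some $b\in B$ from a state with $A\cup\{b\}\subseteq V$ and $B\setminus\{b\}\subseteq I$. Put
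\[
 g_{A,B}(t)=w^{|A|}\,\PP(A\subseteq V_t,\ B\subseteq I_t)\exp\Bigl(-k^2\int_0^tL\eta^4\Bigr).
\]
As $w'=F'w$, the forward equation gives
\[
 g_{A,B}'\le\sum_{b\in B}g_{A\cup\{b\},\,B\setminus\{b\}}.
\]
At time zero, $g_{A,B}$ is $1$ if $B=\varnothing$ and $0$ otherwise. Induction on $|B|$ gives $g_{A,B}(t)\le t^{|B|}$, and \eqref{eq:eta} completes the proof.
\end{proof}

\section{Upper bounds for degrees and codegrees}\label{sec:upper}

In this section we show that the expected excess is negligible.

\subsection{Counting clusters}

Put $p=D^{7\gamma-1}$. Grouping blocks $S$ by $S\cap U$ and using Definition~\ref{def:sparse}(1), we have for every $U\subseteq X$
\begin{equation}\label{eq:two}
 \sum_{S:\ |S\cap U|\ge2,\ S\not\subseteq U}p^{|S\setminus U|}=O\bigl(|U|^rD^{7r\gamma-\delta}\bigr).
\end{equation}
If $|U|=O(1)$, then this and the bounds $d_i\le D^{i-1}$ give
\begin{equation}\label{eq:one}
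 \sum_{S:\ S\cap U\ne\varnothing}p^{|S\setminus U|}=O\bigl(D^{7r\gamma}\bigr).
\end{equation}

\begin{definition}\label{def:cluster}
For atoms $y,x$, the family $\cK(y,x)$ of \emph{clusters} consists of the unions $S\cup S'$ of two blocks such that $y\in S$ and
\begin{enumerate}
\item if $x\ne y$, then $x\in S'$ and $S\cap S'\not\subseteq\{x,y\}$ (here $S=S'$ is allowed);
\item if $x=y$, then $S\ne S'$ and $|S\cap S'|\ge2$.
\end{enumerate}
\end{definition}

A cluster has at most $2r$ atoms, so it contains $O(1)$ blocks. Also $\sum_x|\cK(y,x)|=O(D^{2r})$ for each $y$.

\begin{lemma}\label{lem:count}
If $x,y\in U$ and $|U|=O(1)$, then
\[
 \sum_{W\in\cK(y,x):\ W\not\subseteq U}p^{|W\setminus U|}=O(D^{-\gamma}).
\]
\end{lemma}

\begin{proof}
We sum over the pairs $(S,S')$ in Definition~\ref{def:cluster}. Each has $|S'\cap(U\cup S)|\ge2$ and $|S\cap(U\cup S')|\ge2$. We show that each of three cases contributes $O(D^{14r\gamma-\delta})$, which suffices as $\delta=20r\gamma$.

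Suppose first that $S'\not\subseteq U\cup S$. Sum over $S'$ by \eqref{eq:two}, with $U\cup S$ in place of $U$, and then over $S$ by \eqref{eq:one}.

Suppose next that $S'\subseteq U\cup S$ and $S\not\subseteq U\cup S'$. Then $S'$ meets $U$: if $x\ne y$ it contains $x$, and if $x=y$ then $S'\not\subseteq S$ because $\cS$ is an antichain. So we may argue as in the first case with $S$ and $S'$ interchanged.

In the remaining case $S\setminus U=S'\setminus U\ne\varnothing$, so each block determines the other up to $O(1)$ choices. Pairs in which one block has two atoms in $U$ are covered by \eqref{eq:two}. Otherwise $S\cap U=\{y\}$ and $S'\cap U=\{y'\}$. Here $y'\ne y$, since either $y'=x\ne y$ or $S\ne S'$. By Definition~\ref{def:sparse}(2), these pairs contribute at most $\sum_{y'\in U\setminus\{y\}}\sum_id_i(y,y')p^{i-1}=O(D^{7r\gamma-\delta})$.
\end{proof}

\subsection{Crowded atoms}

Put $\sigma=w/(L\eta^6)$, which is at most $1$ by \eqref{eq:w}. For a state $(I,V)$ at time $t$, let
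\[
 \Gamma(y,x)=\sum_{W\in\cK(y,x):\ W\setminus\{x,y\}\subseteq I\cup V}\sigma^{|(W\setminus\{x,y\})\cap V|}.
\]
We say that an atom $y$ is \emph{crowded} if $\Gamma(y,x)>1/\eta$ for some $x\in X$.

\begin{lemma}\label{lem:crowded}
At any given time, any given atom is crowded with probability $O(D^{-c})$.
\end{lemma}

\begin{proof}
Form a set $R$ by adding each atom of $V$ to $I$ independently with probability $\sigma$. By \eqref{eq:T} and \eqref{eq:eta}, $t+\sigma/w\le p$. So if $v\notin U$ and $|U|=O(1)$, then summing Lemma~\ref{lem:product} over the partitions $U=A\cup B$ gives
\begin{equation}\label{eq:R}
 \PP(U\subseteq R)=O\bigl((t+\sigma/w)^{|U|}\bigr)=O(p^{|U|}).
\end{equation}

Fix $y$ and $x$, and let $Z$ count the $W\in\cK(y,x)$ with $W\setminus\{x,y\}\subseteq R$. The expectation of $Z$ given the state is $\Gamma(y,x)$. Put $k=\lceil(c+2r)/\gamma\rceil$ and $C=2^{2rk+3}$. If $Z>C$, then among the clusters counted by $Z$ we can choose $W_1,\dots,W_k$ in turn so that
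\[
 W_j\not\subseteq U_{j-1},\qquad\text{where }U_j=\{x,y,v\}\cup W_1\cup\dots\cup W_j.
\]
Indeed, $U_{j-1}$ has at most $C$ subsets. For such a sequence, $U_k\setminus U_0\subseteq R$. By \eqref{eq:R} and $k$ applications of Lemma~\ref{lem:count},
\[
 \PP(Z>C)\le\sum_{W_1,\dots,W_k}O\Bigl(\prod_{j=1}^kp^{|W_j\setminus U_{j-1}|}\Bigr)=O(D^{-k\gamma}).
\]
Since $1/\eta\ge C+1$, the inequalities of Markov and Jensen give
\[
 \PP\bigl(\Gamma(y,x)>1/\eta\bigr)\le\EE(\Gamma(y,x)-C)_+\le\EE(Z-C)_+=O\bigl(|\cK(y,x)|\,D^{-k\gamma}\bigr).
\]
Now sum over $x$.
\end{proof}

\subsection{The expected excess}

\begin{lemma}\label{lem:excess}
Let $A,B\subseteq X\setminus\{v\}$ be disjoint with $|A|+|B|\le r$, and let $y\in A$. Let $E$ be the event that $A\subseteq V_t$ and $B\subseteq I_t$. Then
\[
 \EE\bigl(w^{|A|}\xi(y)\vb1_E\bigr)=O\bigl(L\eta^cT^{|B|}\bigr).
\]
\end{lemma}

\begin{proof}
The states in which $y$ is crowded contribute a negligible amount, by \eqref{eq:T}, \eqref{eq:crude} and Lemma~\ref{lem:crowded} with a larger $c$. Suppose $y$ is not crowded, and let $x\notin I\cup\{y\}$. Each $z\in N(x)\cap N(y)$ gives a cluster $W\in\cK(y,x)$ with $W\setminus I=\{x,y,z\}$, which contributes $\sigma$ to $\Gamma(y,x)$. Hence
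\[
 w|N[x]\cap N[y]|\le2w+\frac{w}{\sigma\eta}=2w+L\eta^5\le L\eta^4.
\]
So it remains to consider the states in which $w|N[y]|>F'$.

Put $k=\lceil\eta^{-2}\rceil$, $U_0=A\cup B\cup\{v\}$ and $Z=|N(y)\setminus U_0|$. The falling factorial $(Z)_k$ counts sequences of distinct atoms $z_1,\dots,z_k\in N(y)\setminus U_0$. Given such a sequence, choose blocks $S_j$ with $S_j\setminus I=\{y,z_j\}$, and let $U_j=U_0\cup S_1\cup\dots\cup S_j$. Then $z_j\in S_j\setminus U_{j-1}$, this atom lies in $V$, and the other atoms of $S_j\setminus U_{j-1}$ lie in $I$. Since $k^2\eta^4=O(1)$, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:moment}
 \EE\bigl(w^{|A|+k}(Z)_k\vb1_E\bigr)\le O(T^{|B|})\sum\ \prod_{j=1}^kt^{|S_j\setminus U_{j-1}|-1},
\end{equation}
where the sum is over all sequences $(S_j,z_j)_{j\le k}$ with $y\in S_j$ and $z_j\in S_j\setminus U_{j-1}$.

Fix $U_{j-1}$, which has size $O(D^{2\gamma})$, and sum the $j$th factor over $(S_j,z_j)$. Blocks that meet $U_{j-1}$ only in $y$ contribute at most $\sum_i(i-1)d_it^{i-2}=f'$. As $T\le p$ and $1/T\le L$, \eqref{eq:two} shows that the other blocks contribute $O(LD^{9r\gamma-\delta})$, which is at most $L\eta/4$. So the sum in \eqref{eq:moment} is at most $(f'+L\eta/4)^k$.

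Now suppose $w|N[y]|>F'=f'+L\eta$. We have $Z\ge|N[y]|-r-1$, and $w(k+r)\le L\eta/2$ by \eqref{eq:w}. Thus each of the $k$ factors $w(Z-i)$ of $w^k(Z)_k$ is at least $w|N[y]|-L\eta/2$, and therefore
\[
 \xi(y)=w|N[y]|\le\frac{2w^k(Z)_k}{(f'+L\eta/2)^{k-1}}.
\]
Using \eqref{eq:moment} and $f'\le rL$, we find that these states contribute at most
\[
 O(T^{|B|})\,\frac{(f'+L\eta/4)^k}{(f'+L\eta/2)^{k-1}}
 \le O(LT^{|B|})\Bigl(1-\frac{\eta}{4(r+1)}\Bigr)^{k-1}=O\bigl(L\eta^cT^{|B|}\bigr).\qedhere
\]
\end{proof}

\section{Lower bounds for degrees}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For every atom $v$ and every $\tau\in[0,T]$,
\[
 \PP_v\bigl(w|N(v)|<f'-2L\eta\text{ at time }\tau\bigr)=O\bigl(\eta(\tau)^c\bigr).
\]
\end{lemma}

We follow a quantity $M$ that forecasts the value of $w|N(v)|/L$ at time $\tau$. It is built from a rate $u$ slightly below $w$. This gives $M$ a small upward drift, which pays for the second-order terms in an exponential estimate.

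\begin{proof}
Write $\eta_*=\eta(\tau)$. For $0\le t\le\tau$, define
\[
 u=(1-2\eta_*^2+\eta^2)w,\qquad m_0=0,\qquad m_a=\frac{a(\tau-t)^{a-1}u^a}{L}\quad(1\le a<r).
\]
Since $\eta\le\eta_*$ and $(\eta^2)'=\gamma L\eta^2$, we have
\begin{equation}\label{eq:u}
 u\le(1-\eta^2)w,\qquad \frac{u'}{u}\ge F'+\gamma L\eta^2,\qquad m_a'=a\frac{u'}{u}m_a-aum_{a-1}.
\end{equation}
Also $u\le w=L\eta^6\sigma$, and $L(\tau-t)\eta^6\le1$ by \eqref{eq:eta}. Hence
\begin{equation}\label{eq:m}
 m_a=O(\eta^6\sigma^a),\qquad um_{a-1}=O(L\eta^{12}\sigma^a).
\end{equation}

Call a block $S$ \emph{live} if $v\in S$ and $S\setminus\{v\}\subseteq I\cup V$. For a live block, write $A=(S\setminus\{v\})\cap V$ and $a=|A|$; here $a\ge1$ because $v$ is free. Give the block weight $m_a$, and let $M$ be the total weight of the live blocks. At time zero all blocks through $v$ are live, so
\begin{equation}\label{eq:M0}
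 M(0)=\sum_{i=2}^r\frac{d_i(i-1)\tau^{i-2}u(0)^{i-1}}{L}\ge\frac{f'(\tau)}{L}-O(\eta_*^2).
\end{equation}

\medskip
\noindent\emph{Tangled blocks.}
Call a live block $S$ \emph{tangled} if, for some other block $S'$, the set $S'\setminus I$ is a two-element subset of $S$. Then $S\cup S'$ lies in $\cK(v,v)$ and contributes $\sigma^a$ to $\Gamma(v,v)$. So if $v$ is not crowded,
\begin{equation}\label{eq:tangled}
 \sum_{S\text{ tangled}}\sigma^a=O(1/\eta).
\end{equation}
At time $\tau$ only blocks with $a=1$ have positive weight, and the untangled ones correspond to distinct atoms of $N(v)$. By \eqref{eq:m} and \eqref{eq:tangled}, if $v$ is not crowded at time $\tau$, then
\begin{equation}\label{eq:Mtau}
 M(\tau)\le\frac{w|N(v)|}{L}+O(\eta_*^5).
\end{equation}

\medskip
\noindent\emph{The jumps of $M$.}
A transition \emph{hits} a live block if it removes an atom of $A$ from $V$. The block then stops being live, unless the only atom of $A$ removed is the one being selected; in that case its weight becomes $m_{a-1}$. No block ever becomes live again. So $M$ changes by $J^+-J^-$, where $J^-$ and $J^+$ are the total weights of the hit blocks before and after the transition.

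Suppose $v$ is not crowded. Discarding $v$ hits nothing, so consider the selection or discard of an atom $x\ne v$, and let $S$ be hit.
\begin{enumerate}
\item If $S=\{v,x\}$, its weight is $O(\eta^6)$ before the transition and zero after it.
\item If $x\in S$ and $|S|\ge3$, then $S\in\cK(v,x)$ contributes $\sigma^{a-1}$ to $\Gamma(v,x)$. Its weights before and after are $O(\eta^6\sigma^{a-1})$.
\item If $x\notin S$, then $S'\setminus I=\{x,y\}$ for some block $S'$ and some $y\in A$. The cluster $S\cup S'\in\cK(v,x)$ contributes $\sigma^a$ to $\Gamma(v,x)$. The weight of $S$ is $O(\eta^6\sigma^a)$ before the transition and zero after it.
\end{enumerate}
Each cluster arises from $O(1)$ blocks $S$, so
\begin{equation}\label{eq:jumps}
 J^\pm=O\bigl(\eta^6(1+\Gamma(v,x))\bigr)=O(\eta^5).
\end{equation}

\medskip
\noindent\emph{The drift of $M$.}
Put $\kappa=\eta^{5/2}$ and $\Xi=\sum_{S\text{ live}}m_a\sum_{y\in A}\xi(y)$. We claim that if $v$ is not crowded, then
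\begin{equation}\label{eq:drift}
 \partial_tM+\sum q\bigl((1-\kappa)J^+-(1+\kappa)J^-\bigr)\ge-2\Xi-O(L\eta^{11}),
\end{equation}
where the sum is over transitions and $q$ denotes the rate. Consider one live block $S$. It is hit at rate at most $\sum_{y\in A}(F'+\xi(y))$. If it is untangled and $a\ge2$, then no $x\in A$ lies in $N[v]$ or has $N(x)\cap A\ne\varnothing$. In that case each $x\in A$ is selected at rate $w$, leaving $S$ with weight $m_{a-1}$. As $m_0=0$, in all cases $S$ contributes at least
\[
 am_a\Bigl(\frac{u'}u-(1+\kappa)F'\Bigr)-(1+\kappa)m_a\sum_{y\in A}\xi(y)
 +am_{a-1}\bigl((1-\kappa)w\vb1_{\{S\text{ untangled}\}}-u\bigr)
\]
to the left side of \eqref{eq:drift}. By \eqref{eq:u} and $F'=O(L)$, the first term is non-negative, and so is the last when $S$ is untangled. By \eqref{eq:m} and \eqref{eq:tangled}, the last terms of the tangled blocks sum to at least $-O(L\eta^{11})$. This proves \eqref{eq:drift}.

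To bound $\Xi$, use $m_a\le rT^{a-1}w^a/L$ and apply Lemma~\ref{lem:excess} to each partition $S\setminus\{v\}=A\cup B$ and each $y\in A$. This gives
\begin{equation}\label{eq:Xi}
 \EE_v\Xi=O\Bigl(\eta^c\sum_{S\ni v}T^{|S|-2}\Bigr)=O\bigl(\eta^cf(T)/T\bigr)=O(L\eta^c).
\end{equation}

\medskip
\noindent\emph{The exponential estimate.}
Put $\beta=\eta_*^{-2}$, so that $\beta\le\eta^{-2}$, and let
\[
 \Phi=\min\bigl\{1,\ \exp\bigl(-\beta(M-M(0)+\eta_*)\bigr)\bigr\}.
\]
Where $\Phi=1$ it is at its maximum, so $\cD\Phi\le0$ there for almost all $t$. Suppose $\Phi<1$ and $v$ is not crowded. Then $\beta J^\pm\le\kappa$ by \eqref{eq:jumps}. Since $e^{-s}\le1-s+s^2$ for $|s|\le1$,
\[
 e^{-\beta(J^+-J^-)}-1\le-\beta\bigl((1-\kappa)J^+-(1+\kappa)J^-\bigr).
\]
Hence \eqref{eq:drift} gives
\[
 \cD\Phi\le\beta\Phi\bigl(2\Xi+O(L\eta^{11})\bigr)\le2\eta^{-2}\Xi+O(L\eta^9)\Phi.
\]
If $v$ is crowded, we use a crude bound. There are $O(D^{r-1})$ live blocks, each has $m_a'=O(L)$, and by \eqref{eq:crude} each is hit at rate $O(D^{r+2})$. So $\cD\Phi\le O(D^{2r+1})$.

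Applying \eqref{eq:Xi} and Lemma~\ref{lem:crowded} with larger values of $c$, we obtain
\[
 \frac d{dt}\EE_v\Phi\le O(L\eta^9)\,\EE_v\Phi+O(L\eta^c).
\]
Initially $\Phi=e^{-1/\eta_*}$. By Gr\"onwall's inequality and \eqref{eq:eta}, $\EE_v\Phi=O(\eta_*^c)$ at time $\tau$. So with probability $1-O(\eta_*^c)$, at time $\tau$ we have $\Phi<1$ and $v$ is not crowded. Then $M(\tau)>M(0)-\eta_*$, and \eqref{eq:M0} and \eqref{eq:Mtau} give $w|N(v)|\ge f'(\tau)-2L\eta_*$.
\end{proof}

\section{Completing the process}\label{sec:complete}

\subsection{The free atoms}

\begin{proof}[Proof of Theorem~\ref{thm:process}(1)]
Fix an atom $v$, and let $b(t)$ be the indicator of the event that $w|N(v)|<f'-2L\eta$ at time $t$. Since $f'\le rL$, we always have $w|N(v)|\ge f'-2L\eta-rLb$. By Lemma~\ref{lem:protect} and \eqref{eq:eta},
\[
 \PP(v\text{ is free at time }T)\le O\bigl(e^{-f(T)}\bigr)\,\EE_v\exp\Bigl(\int_0^TrLb\Bigr).
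\]
By the last inequality in \eqref{eq:eta},
\[
 \exp\Bigl(\int_0^TrLb\Bigr)=1+\int_0^TrLb(t)\exp\Bigl(\int_t^TrLb\Bigr)dt
 \le1+\int_0^TrLb(t)\,\eta(t)^{-2r/\gamma}\,dt.
\]
Lemma~\ref{lem:lower} with $c=1+2r/\gamma$ shows that the right side has expectation $1+O(\int_0^TL\eta)=O(1)$. Finally, $e^{-f(T)}=T(\log\ell)/\ell$.
\end{proof}

\subsection{Bounds for $|I_T|$}

\begin{proof}[Proof of Theorem~\ref{thm:process}(2)]
Fix an atom $x$, and choose $i$ with $d_i=D^{i-1}$. If $i\ge3$, then
\[
 (i-1)D^{i-1}=\sum_{y\ne x}d_i(\{x,y\})\le nD^{i-2-\delta}.
\]
If $i=2$, then $D(D-1)=\sum_{y\ne x}d_2(x,y)\le nD^{1-\delta}$. In both cases $n\ge D^{1+\delta}/2$. With \eqref{eq:T}--\eqref{eq:w}, this gives $w=O(\eta^4n)$ and $Tn\ge\ell^2$.

In the original process, an atom $y$ leaves $V$ at rate exactly $F'+\xi(y)$. By Lemma~\ref{lem:excess},
\[
 \frac d{dt}\bigl(w\,\PP(y\in V_t)\bigr)=-\EE\bigl(w\xi(y)\vb1_{\{y\in V_t\}}\bigr)=O(L\eta^4).
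\]
Thus $\EE(w|V_t|)=(1+O(\eta^4))n$. Lemma~\ref{lem:product} gives $\EE(w^2|V_t|^2)\le(1+O(\eta^4))(n^2+wn)$, and so $\EE(w|V_t|-n)^2=O(\eta^4n^2)$. Writing $\Lambda=\int_0^Tw|V_t|\,dt$, we get from the Cauchy--Schwarz inequality that
\[
 \EE|\Lambda-Tn|=O\Bigl(n\int_0^T\eta^2\Bigr)=O(n/L)=O(Tn/\ell).
\]
The size of $I_t$ increases in unit steps at rate $w|V_t|$. Therefore $\EE(|I_T|-\Lambda)^2=\EE\Lambda=O(Tn)$, and $\EE\bigl||I_T|-\Lambda\bigr|=O(\sqrt{Tn})=O(Tn/\ell)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:process}, and with it the proofs of Theorems~\ref{thm:uniform} and~\ref{thm:main}.

\section*{Concluding Remarks}

$\bullet$ Examples in~\cite{SV} show that neither the antichain condition nor condition~(2) of Definition~\ref{def:sparse} can be dropped. Apart from excluding blocks of size less than two and bounding $n$ from below, we use these conditions only in the second and third cases of Lemma~\ref{lem:count}, respectively.

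$\bullet$ The deduction in Section~\ref{sec:process} applies to any maximal extension of $I_T$. By Markov's inequality, a single run of the process followed by a greedy extension gives a maximal independent set of size $(1+o(1))\rho n$ with probability $1-o(1)$ as $D\to\infty$. A deterministic polynomial-time algorithm is also given in~\cite{SV}, and we do not reprove that result.

\begin{thebibliography}{99}

\bibitem{AKPSS}
M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer and E.~Szemer\'edi, Extremal uncrowded hypergraphs, \emph{J. Combin. Theory Ser. A} 32 (1982), 321--335.

\bibitem{AKS}
N.~Alon, J.~H.~Kim and J.~Spencer, Nearly perfect matchings in regular simple hypergraphs, \emph{Israel J. Math.} 100 (1997), 171--187.

\bibitem{BB}
P.~Bennett and T.~Bohman, A note on the random greedy independent set algorithm, \emph{Random Structures Algorithms} 49 (2016), 479--502.

\bibitem{DLMVY}
A.~Dhawan, L.~Li, A.~Methuku, M.-Q.~Vo and K.~Yuan, Random independent sets in uncrowded hypergraphs, arXiv:2610.08707 (2026).

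\bibitem{Freedman}
D.~A.~Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{HHV}
A.~Harutyunyan, P.~Horn and J.~Verstra\"ete, Independent dominating sets in graphs of girth five, preprint (2013).

\bibitem{JR}
S.~Janson and A.~Ruci\'nski, The infamous upper tail, \emph{Random Structures Algorithms} 20 (2002), 317--342.

\bibitem{KV}
J.~H.~Kim and V.~H.~Vu, Small complete arcs in projective planes, \emph{Combinatorica} 23 (2003), 311--363.

\bibitem{MS}
A.~Martinsson and R.~Steiner, Random independent sets in triangle-free graphs, \emph{Forum Math. Sigma} 13 (2025).

\bibitem{MR}
M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{SV}
J.~Schillewaert and J.~Verstra\"ete, Maximal independent sets in set systems, arXiv:2611.20167 (2026).

\bibitem{YZ}
J.~Yu and J.~Zhang, Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs, arXiv:2610.06499 (2026).

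\end{thebibliography}

\end{document}
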